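# The General Self-consistent Matter Coupling of Minimally Modified Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which couplings of gravity to bosonic matter keep the Hamiltonian constraint first class, without prescribing the constraint algebra. If the gravitational momentum appears undifferentiated, we show exactly, for arbitrary matter, that either the momentum constraint drops out of the algebra or a rescaling of the lapse makes the theory generally covariant. We then allow arbitrary derivatives of all canonical variables and work to all orders around Einstein–Yang–Mills–scalar theory. Every first-class Hamiltonian constraint is equivalent, by a local field redefinition, to a generally covariant effective Lagrangian, and every such Lagrangian arises in this way. The known coupling of square root gravity is the trivial element of this classification.

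## 1 Introduction

Does general covariance follow from the demand that all constraints be first class? Hojman, Kuchař and Teitelboim [1] derived general relativity (GR) from the Dirac algebra of hypersurface deformations, but that algebra was their input. Lin and Mukohyama [2] asked only for spatial covariance and closure, and found minimally modified theories such as square root gravity. Minimal coupling to matter spoils their closure [3], and Lin [4] found a coupling that restores it. Lin and Lalak [5] later showed that this coupling is ordinary minimal coupling with a redefined lapse. They found the same for other smooth first-class functions of the usual gravitational and scalar Hamiltonian densities.

Other rigidity results also rely on an ansatz. They take the kinetic term to be ultralocal [6] or quadratic in the momenta [7], or they fix the algebra up to its structure function [8, 9]. In Ref. [9], covariance is a condition additional to closure.

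Nontrivial examples do exist outside these ansätze. Glavan, Mukohyama and Zlosnik [10] reduced Riemann-cubed gravity, to first order in its coupling, to a first-class theory on the phase space of GR. This leaves two questions. Does such a reduction exist at all orders and for all covariant interactions? Are there first-class constraints of any other origin?

We prove two results.

- **Theorem 1** is non-perturbative. It allows any bosonic matter and any number of spatial derivatives, except on the gravitational momentum. Closure then implies general covariance, apart from one degenerate branch.
- **Theorem 2** removes the restriction on derivatives and holds to all orders in perturbation theory. First-class Hamiltonian constraints and covariant effective Lagrangians describe exactly the same theories. The answers to the two questions are therefore yes and no.

The closest Lagrangian result is that of Barnich, Brandt and Henneaux [11]. They showed that consistent deformations of Einstein–Yang–Mills theory with a semisimple group can be taken to preserve its gauge transformations. The Lagrangian and Hamiltonian BRST cohomologies are related in Ref. [12]. These works make the second answer natural to expect. The local functions of Ref. [11], however, are regular for every invertible vielbein, and functions of the lapse are not. We give a direct proof that borrows their cohomological strategy.

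Section 2 proves the exact result and revisits the cosmology of Ref. [4]. Section 3 gives the all-orders classification, and Section 4 concludes. Appendix A proves the main geometric lemma. We set the reduced Planck mass to one.

## 2 Undifferentiated Gravitational Momentum

### 2.1 Hamiltonian analysis

Let $z=(Q,P)$ denote $(h_{ij},\pi^{ij})$ together with the canonical pairs of finitely many bosonic tensor or gauge fields. The action is

$$S[\mathcal C]=\int dt\Big(\int d^3x\,P\cdot\dot Q-\mathcal C[N]-\mathcal H[\vec N]-\mathcal G[\lambda]\Big),\tag{2.1}$$

where $\mathcal C[N]=\int d^3x\,N\mathcal C$. The momentum constraint $\mathcal H_i$ generates spatial diffeomorphisms, and the Gauss constraint $\mathcal G$ generates internal gauge transformations. The Hamiltonian constraint $\mathcal C$ is a local, gauge-invariant scalar density. Only its bracket with itself can fail to close.

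We call $\mathcal C$ *first class* if

$$\{\mathcal C[N],\mathcal C[M]\}=\mathcal C[U(N,M)]+\mathcal H[X(N,M)]+\mathcal G[Y(N,M)]\tag{2.2}$$

for some antisymmetric bidifferential operators $U,X^i,Y$ with local coefficients. In GR,

$$U=0,\qquad X^i=\omega^i(N,M)\equiv N\nabla^iM-M\nabla^iN .$$

The sign $\approx$ denotes equality on the constraint surface. We make the usual regularity assumption that a local function vanishing there is a combination of the constraints and their derivatives.

Let $D_t$ be the time derivative covariantized with $N^i$ and $\lambda$, and consider

$$\delta_\xi z=\{z,\mathcal C[\xi]\},\quad \delta_\xi N=D_t\xi-U(N,\xi),\quad \delta_\xi N^i=-X^i(N,\xi),\quad \delta_\xi\lambda=-Y(N,\xi).\tag{2.3}$$

If $\Delta(N,M)$ is the left side of (2.2) minus the right side, direct variation gives

$$\delta_\xi S[\mathcal C]=-\int dt\,\Delta(N,\xi).\tag{2.4}$$

A first-class $\mathcal C$ therefore generates a gauge symmetry.

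**Theorem 1.** *Let $\mathcal C$ be first class and contain no derivative of $\pi^{ij}$. Assume that $v_{ij}\equiv\partial\mathcal C/\partial\pi^{ij}$ is nowhere the zero tensor. Then $X^i\approx\beta\,\omega^i$ for a local scalar $\beta$.*

*Wherever $\beta\neq0$, the constraint $\tilde{\mathcal C}=|\beta|^{-1/2}\mathcal C$ obeys the Dirac algebra, $\tilde U\approx0$ and $\tilde X^i\approx\sigma\omega^i$ with $\sigma=\mathrm{sign}\,\beta$. On solutions, its gauge transformations act as diffeomorphisms of the metric*

$$ds^2=-\sigma\tilde N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad \tilde N=|\beta|^{1/2}N.\tag{2.5}$$

*Proof.* By assumption $\{h_{ij},\mathcal C[N]\}=Nv_{ij}$. Define $\mathcal D_{ij}M=\{v_{ij},\mathcal C[M]\}$. Taking the bracket of (2.2) with $h_{ij}$ and using the Jacobi identity gives

$$2\nabla_{(i}X_{j)}+Uv_{ij}\approx N\mathcal D_{ij}M-M\mathcal D_{ij}N.\tag{2.6}$$

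This equation is linear in $(X,U,\mathcal D)$. For any differential operator $\alpha$ and any function $\beta$, it is solved by

$$X^i=\beta\omega^i,\qquad U=N\alpha M-M\alpha N,\qquad \mathcal D_{ij}M=2\nabla_{(i}(\beta\nabla_{j)}M)+v_{ij}\,\alpha M.\tag{2.7}$$

We claim that there are no other solutions, apart from a term of order zero in $\mathcal D$, which drops out.

Suppose that $U$ and $\mathcal D$ have order at most $m\ge1$, and that $X$ has order at most $m-1$. Let $u,d,\chi$ be their symbols at these orders. Replace derivatives of $N$ and $M$ by covectors $k$ and $l$, and contract (2.6) with $s^is^j$. With $v(s)=v_{ij}s^is^j$,

$$2\,[(k+l)\cdot s]\,[\chi(k,l)\cdot s]+u(k,l)\,v(s)=d(l;s)-d(k;s).\tag{2.8}$$

Apply $\partial^a=\partial/\partial l_a$ and then set $k=-l$. The result is

$$\partial^ad(l;s)=s^a\,[w(l)\cdot s]+\kappa^a(l)\,v(s),\qquad w(l)=2\chi(-l,l),$$

with $\kappa$ polynomial. Symmetry of second derivatives requires

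$$s^{[a}\partial^{b]}w\cdot s+\partial^{[b}\kappa^{a]}\,v(s)=0 .$$

Antisymmetrizing with $s^c$ removes the first term. Since $v\ne0$, we obtain $\partial^{[a}\kappa^{b]}=0$, so $\kappa$ is a gradient. The remaining equation says that every $s$ is an eigenvector of the matrix $\partial^bw_j$. Hence $\partial^bw_j=c\,\delta^b_j$, and a further derivative shows that $c$ is independent of $l$.

By homogeneity, $w=0$ for $m\ge3$ and $w=cl$ for $m=2$. For $m=1$, the symbol $\chi$ is constant and antisymmetric, so again $w=0$. Thus $d$ is the symbol of a solution (2.7). Subtract that solution, so that $d=0$. The nonzero quadratic $v(s)$ is not divisible by $(k+l)\cdot s$ for generic $k+l$, so (2.8) forces $u=\chi=0$. This lowers $m$ by one, and the claim follows by induction.

The same divisibility argument shows, for operators with any number of arguments, that

$$2\nabla_{(i}X_{j)}+Uv_{ij}\approx0\quad\Longrightarrow\quad X\approx0,\quad U\approx0.\tag{2.9}$$

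In particular $\beta$ is weakly unique, and so is a gauge-invariant scalar.

Now rescale. The constraint $\tilde{\mathcal C}$ has $\tilde X\approx\sigma\omega$ and $\{h_{ij},\tilde{\mathcal C}[N]\}\approx N\tilde v_{ij}$. The argument above applies again and gives $\tilde U\approx N\alpha M-M\alpha N$ for some $\alpha$.

Consider the Jacobi identity for three constraints $\tilde{\mathcal C}[N_a]$. By (2.9), the coefficient of $\mathcal H_i$ in it must vanish weakly:

$$\sum_{\rm cyc}\Big(-N_3\,\tilde v^{ij}\omega_j(N_1,N_2)+\omega^i\big(\tilde U(N_1,N_2),N_3\big)\Big)\approx0 .$$

The first cyclic sum vanishes identically. We also have $\sum_{\rm cyc}N_3\tilde U(N_1,N_2)\approx0$, so the condition becomes

$$\sum_{\rm cyc}\tilde U(N_1,N_2)\,\partial_jN_3\approx0.$$

Fix $j$, and take $N_1=1$ and $N_3=x^j$. It follows that $\alpha N_2\approx0$ at $x=0$ whenever $N_2=\partial_jN_2=0$ there. As $j$ varies, these functions span all functions that vanish at $x=0$. So $\alpha$ has order zero, and $\tilde U\approx0$.

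On solutions $D_th_{ij}=\tilde N\tilde v_{ij}$, and (2.3) becomes

$$\delta h_{ij}=\xi\tilde N^{-1}D_th_{ij},\qquad\delta\tilde N=D_t\xi,\qquad\delta N^i=-\sigma\omega^i(\tilde N,\xi).$$

These are the components of the Lie derivative of (2.5) along $\xi n^\mu$, where $n^\mu$ is the unit normal. ∎

Where $\beta$ vanishes identically, the momentum constraint drops out of the algebra, as in ultralocal gravity. We do not classify this branch. It does not contain GR, which has $\beta=1$.

### 2.2 Cosmology

Write the constraint of GR with matter as $\mathcal C_0=\sqrt h(\rho_g+\rho_m)$, where

$$\rho_g=\frac2h\Big(\pi^{ij}\pi_{ij}-\frac12\pi^2\Big)-\frac12R .$$

With the parameters used for cosmology in Ref. [4], the square root coupling is

$$\mathcal C=\sqrt h\,\big[f(\rho_g)-f(-\rho_m)\big],\qquad f(\rho)=-\mu^4\sqrt{1-2\rho/\mu^4}.\tag{2.10}$$

This is a multiple of $\mathcal C_0$, as noted in Ref. [5]. The factor on the constraint surface is

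$$\beta^{1/2}=f'(-\rho_m)=(1+2\rho_m/\mu^4)^{-1/2}.$$

The metric (2.5) obeys $3\tilde H^2=\rho_m$. The Hubble rate measured with the original lapse obeys $3H^2=\beta\rho_m$, which tends to $\mu^4/2$ at high density.

For a massless scalar, $\beta^{1/2}\propto a^3$ at early times. The infinite de Sitter past of Ref. [4] therefore lasts a finite proper time $\int\tilde N\,dt$, and $\tilde H$ diverges at its beginning. It is the big bang of the covariant metric.

## 3 Generalization to Arbitrary Derivatives

### 3.1 The class of theories

We now allow derivatives of all momenta and expand around

$$L_0=\tfrac12\,{}^{(4)}\!R-\tfrac12\nabla_\mu\phi\cdot\nabla^\mu\phi-V(\phi)-\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}.$$

The gauge group $G$ is compact and connected, the scalars carry any orthogonal representation, and $V$ is any smooth invariant potential. This includes the scalar QED of Ref. [4] and the bosonic sector of the Standard Model. Let $\mathcal C_0$ be the Hamiltonian constraint of $L_0$, let $S_0=S[\mathcal C_0]$, and let $\delta^0_\xi$ be the corresponding transformation (2.3).

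We use three classes of gauge-invariant scalars. All are polynomials with coefficients smooth in $\phi$, and parity-odd terms are allowed.

- A *canonical polynomial* $r$ is built from $R_{ij}$, $F_{ij}$, $\nabla_i\phi$, the momenta divided by $\sqrt h$, and their spatial covariant derivatives. We write $r[N]=\int d^3x\,N\sqrt h\,r$.
- A *covariant operator* $\mathcal O$ is built from $R_{\mu\nu\rho\sigma}$, $F_{\mu\nu}$, $\nabla_\mu\phi$ and their spacetime covariant derivatives.
- An *admissible scalar* is built like a canonical polynomial, but may also contain $\nu=\ln N$ and any number of derivatives $\nabla_i$ and $N^{-1}D_t$ of $\nu$ and $z$.

The last class contains the first two. Admissible tensors are defined in the same way.

An admissible Lagrangian is $N\sqrt h$ times an admissible scalar. An admissible redefinition is a formal series in a parameter $\epsilon$ that begins with the identity. It shifts $\nu$, $h_{ij}$, $\phi$ and the momenta by admissible tensors or densities, and $N^i$ by $N$ times an admissible vector. It shifts $A_\mu$ by a one-form with admissible normal and tangential parts. Such redefinitions are local and invertible, and they preserve the class of admissible actions. Two actions are *equivalent* if they are related in this way, up to total derivatives of admissible currents.

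The two families that we compare are

$$\mathcal C=\mathcal C_0+\sqrt h\sum_{n\ge1}\epsilon^nr_n,\qquad S_L=S_0+\sum_{n\ge1}\epsilon^n\int d^4x\sqrt{-g}\,\mathcal O_n.\tag{3.1}$$

The momenta in $S_L$ are auxiliary. Eliminating them gives the covariant Lagrangian $L=L_0+\sum\epsilon^n\mathcal O_n$. There is no bound on the number of derivatives as $n$ grows, and no assumption on the structure functions of $\mathcal C$.

From now on, $\approx$ means equality modulo all field equations of $S_0$ and their derivatives ("on shell"). For integrals we also discard admissible total derivatives. By the Gauss–Codazzi relations and the evolution equations, each covariant operator equals a canonical polynomial on shell.

**Theorem 2.** *The following hold for formal power series in $\epsilon$.*

*(a) Every $S_L$ is equivalent to $S[\mathcal C]$ for some first-class $\mathcal C$, with $r_1\approx-\mathcal O_1$.*

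*(b) For every first-class $\mathcal C$, the action $S[\mathcal C]$ is equivalent to some $S_L$.*

*(c) The action $S_L$ is equivalent to $S_0$ modulo $\epsilon^2$ if and only if $\mathcal O_1\approx\nabla_\mu J^\mu+c\,R_{\rm GB}$. Here $J^\mu$ is a covariant current, $c$ is a constant and $R_{\rm GB}$ is the Gauss–Bonnet density.*

### 3.2 Consistency conditions

The evolution equations of $S_0$ can be solved for the time derivatives of $z$. The constraints can be solved for

$$\partial_3^2h_{11},\qquad\partial_3\pi^{3i},\qquad\partial_3E^3,\tag{3.2}$$

and for all spatial derivatives of these, where $E^i$ is the electric field. The coefficient of $\partial_3^2h_{11}$ in $R$ is $(h^{13})^2-h^{11}h^{33}\neq0$. The remaining Taylor coefficients, including all those of $N$, $N^i$ and $\lambda$, are free on shell.

This elimination is polynomial in the derivatives and momenta. Perform it in normal coordinates and radial gauge, and average over $SO(3)\times G$. We find that an admissible expression which vanishes on shell is an admissible combination of the field equations and their derivatives. Integration by parts then gives the following rule.

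**(R)** A term $\epsilon^n\int\ell$ in an admissible action, with $\int\ell\approx0$, can be moved to higher order by an admissible redefinition starting at order $\epsilon^n$.

Call an admissible action $S=S_0+O(\epsilon)$ *consistent* if it has a local symmetry, linear in an arbitrary function $\xi$, that agrees on shell with $\delta^0_\xi$ at $\epsilon=0$. Admissible redefinitions preserve this property.

The action $S_L$ is consistent. Indeed, it is $\int\sqrt{-g}\,L$ plus a nondegenerate quadratic form in the shifted momenta. A diffeomorphism along $\xi n^\mu$, combined with a gauge transformation, gives the symmetry if these variables are transformed linearly so as to preserve the quadratic form.

**Lemma 1.** *Let $S$ be consistent, and let $\delta'_\xi$ be any local transformation linear in $\xi$. If $\delta'_\xi S=\epsilon^n\int\xi\,b+O(\epsilon^{n+1})$, then $b\approx0$.*

*Proof.* Take the Taylor coefficients at a point of any formal solution of $S_0$. Correct the coefficients that were solved for above, order by order in $\epsilon$. We can thereby satisfy all derivatives of the evolution equations of $S$, and all spatial derivatives of its constraint equations.

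The Noether identities of $S$ express the time derivatives of the constraint equations through the equations and their spatial derivatives. On the corrected coefficients, all other terms in these identities are $O(\epsilon)$ times derivatives of the equations. Induction on the power of $\epsilon$ and on the number of time derivatives shows that all derivatives of all equations of $S$ hold.

The coefficient of $\xi$ in $\delta'_\xi S$ is a combination of these derivatives, so it vanishes. Its leading term is $b$, evaluated on the original solution. ∎

**Lemma 2.** *Let $\ell$ be an admissible Lagrangian, and write $\delta^0_\xi\int\ell=\int\xi\,b$. If on shell $b$ contains no time derivative of $N$, then $\int\ell\approx\int dt\,r[N]$ for a canonical polynomial $r$.*

*Proof.* Total derivatives and terms that vanish on shell do not change $b$ on shell. We may therefore remove all time derivatives of $z$. Put $\nu_m=D_t^m\nu$. Each term of $\ell$ is then $N^{1-j}$ times a polynomial in the $\nu_m$ and their spatial derivatives, with $j$ time derivatives in total.

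The *order* of an expression is the largest $m$ for which it involves $\nu_m$ on shell. The operator $D_t$ raises the order of any $\nu$-dependent expression by exactly one. Suppose that $\ell$ has order at most $k$. Set $I=\int d^3x\,\ell$ and $I_m=\delta I/\delta\nu_m$. Since $\delta^0_\xi\nu=N^{-1}D_t\xi$,

$$b=-D_t(N^{-1}\Gamma)+b',\qquad\Gamma=\sum_{m=0}^k(-D_t)^mI_m.\tag{3.3}$$

The remainder $b'$ has two sources. Varying $z$ gives terms of order at most $k$. Varying the shift inside the $\nu_m$ requires at most $k-1$ integrations by parts in time, and gives terms of order at most $2k-1$.

Let $k\ge1$. The hypothesis and (3.3) imply that $\Gamma$ has order at most $2k-2$. The absence of $\nu_{2k}$ from $\Gamma$ means that $I_k$ does not depend on $\nu_k$. Hence

$$I\approx\int d^3x\,I_k\,\nu_k+(\text{order}\le k-1).$$

Let $I_k'$ be the linearization of $I_k$ with respect to $\nu_{k-1}$. The terms of $\Gamma$ that contain $\nu_{2k-1}$ are $(-1)^k(I_k'-I_k'^\dagger)\nu_{2k-1}$. So $I_k'$ is self-adjoint on shell, which gives

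$$I_k\approx\frac{\delta\mathcal F}{\delta\nu_{k-1}},\qquad\mathcal F=\int d^3x\int_0^1ds\;\nu_{k-1}\,I_k\big|_{\nu_{k-1}\to s\nu_{k-1}}.$$

The counting of powers of $N$ shows that $\mathcal F$ is admissible. In particular, for $k=1$ the expression $I_1$ is polynomial in $\nu$ and has no prefactor of $N$. Subtracting $d\mathcal F/dt$ from $I$ lowers its order to $k-1$.

We thus reach $k=0$, where $b'$ has order zero. Equation (3.3) now shows that $\delta I/\delta N=N^{-1}\Gamma$ is independent of $N$ on shell. Call it $\sqrt h\,r$. Since $\ell$ vanishes when $N$ is scaled to zero, integrating along $sN$ for $0<s\le1$ gives $I\approx r[N]$. ∎

The third lemma is proved in Appendix A. In it, $\mathcal W$ denotes the spatial integral of $\sqrt h$ times a canonical polynomial.

**Lemma 3.** *(i) Suppose that a canonical polynomial $r$ satisfies*

$$\{r[N],\mathcal C_0[M]\}\approx\{r[M],\mathcal C_0[N]\}\tag{3.4}$$

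*for all $N$ and $M$. Then $r[N]\approx\mathcal O[N]+\{\mathcal W,\mathcal C_0[N]\}$ for some covariant operator $\mathcal O$ and some $\mathcal W$.*

*(ii) If $\mathcal O[N]\approx\{\mathcal W,\mathcal C_0[N]\}$, then $\mathcal O\approx\nabla_\mu J^\mu+c\,R_{\rm GB}$.*

### 3.3 Proof of the classification

*Part (a).* We prove the existence of $\mathcal C$ for any consistent action $S$. Suppose that, after a redefinition,

$$S=S[\mathcal C']+\epsilon^n\int\ell+O(\epsilon^{n+1}),$$

and that $\mathcal C'$ satisfies (2.2) up to a defect $\epsilon^n\Delta_n+O(\epsilon^{n+1})$. This holds for $n=1$ with $\mathcal C'=\mathcal C_0$. Apply the transformation (2.3) of $\mathcal C'$ to $S$. By (2.4) and Lemma 1,

$$\delta^0_\xi\int\ell\approx\int dt\,\Delta_n(N,\xi).\tag{3.5}$$

The right side contains no time derivatives, so Lemma 2 gives $\int\ell\approx-\int dt\,r_n[N]$. By (R), a further redefinition brings $S$ to the form $S[\mathcal C'+\epsilon^n\sqrt h\,r_n]+O(\epsilon^{n+1})$.

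Now repeat (3.5) for this new constraint, with $\ell=0$. Its defect at order $\epsilon^n$ vanishes on shell. The defect has no time derivatives, so it is a combination of the constraints and can be absorbed into $U$, $X$ and $Y$. This completes the induction.

Each step leaves the lower orders unchanged, so the redefinitions compose as a formal series. For $S=S_L$, we may take $r_1\approx-\mathcal O_1$ in the first step.

*Part (b).* Suppose that we have chosen $L'=L_0+\sum_{m<n}\epsilon^m\mathcal O_m$ so that, after a redefinition,

$$S_{L'}=S[\mathcal C]+\epsilon^n\int\ell+O(\epsilon^{n+1}).$$

Apply the exact symmetry (2.3) of $S[\mathcal C]$. Since $S_{L'}$ is consistent, Lemma 1 gives $\delta^0_\xi\int\ell\approx0$. By Lemma 2, $\int\ell\approx\int dt\,r[N]$. Moreover,

$$\delta^0_\xi\int dt\,r[N]\approx\int dt\,\big(\{r[N],\mathcal C_0[\xi]\}-\{r[\xi],\mathcal C_0[N]\}\big),$$

so $r$ satisfies (3.4).

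On shell, $\{\mathcal W,\mathcal C_0[N]\}=d\mathcal W/dt$. Lemma 3(i) therefore gives $\int\ell\approx\int\sqrt{-g}\,\mathcal O$. Set $\mathcal O_n=-\mathcal O$, and remove the remaining term of order $\epsilon^n$ by (R). This completes the induction.

*Part (c).* By (R), equivalence modulo $\epsilon^2$ means that $\int\sqrt{-g}\,\mathcal O_1\approx0$. This holds for a divergence. It also holds for $R_{\rm GB}$, by Chern's formula (A.3) evaluated on the normal to the foliation.

Conversely, suppose that $\mathcal O_1[N]\approx d\mathcal W/dt$ for an admissible functional $\mathcal W$. If $\mathcal W$ has order $m$, the right side contains $\int\nu_{m+1}\,\delta\mathcal W/\delta\nu_m$, while the left side has order zero. Hence $\delta\mathcal W/\delta\nu_m\approx0$, and we may set $\nu_m=0$ in $\mathcal W$. Repeating this down to $m=0$ leaves a functional of the canonical variables alone. Lemma 3(ii) then applies. ∎

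### 3.4 Consequences

The proof of (b) allows each $\mathcal O_n$ to be chosen from any fixed basis of on-shell operators, modulo divergences and $R_{\rm GB}$. The usual operator bases of effective field theory [13] therefore exhaust the self-consistent couplings. The Pontryagin densities are retained because Chern–Simons forms are not admissible, although they do not affect the field equations. The coupling (2.10), with $\epsilon=\mu^{-4}$, corresponds to $L=L_0$.

The proof of (a) applies to every consistent action. Together with (b), it shows that any admissible deformation of $S_0$ which keeps the fourth gauge symmetry is generally covariant in suitable variables. This includes deformations that are nonlinear in the lapse. In a Poincaré-invariant vacuum, all fields then share one limiting speed, at every order.

In pure gravity with $V=0$, the only on-shell operators with fewer than six derivatives are a constant and the Euler and Pontryagin densities. At six derivatives we obtain

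$$\mathcal C=\mathcal C_0-\epsilon\sqrt h\,\mathrm{tr}\big(\mathsf E^3-3\,\mathsf E\,\mathsf B^2\big)+O(\epsilon^2),\tag{3.6}$$

where

$$\mathsf E_{ij}=R_{ij}+KK_{ij}-K_{ik}K^k{}_j,\qquad\mathsf B_{ij}=\varepsilon^{kl}{}_{(i}\nabla_{|k}K_{l|j)},\qquad K_{ij}=\frac{2\pi_{ij}-\pi h_{ij}}{\sqrt h}.$$

The correction is proportional to the cubic invariant of the Weyl tensor $W$, the case treated at first order in Ref. [10]. By (a), it extends to a first-class constraint at all orders.

By (c), this theory is not equivalent to GR. On shell, the only covariant currents with five derivatives are the gradients of the two quadratic Weyl invariants. Their divergences contain independent terms quadratic in $\nabla W$, so no combination of them equals $W^3$. There is no conflict with Ref. [7], because (3.6) is not quadratic in the momenta.

## 4 Conclusion and Discussion

For gravity with bosonic matter, a first-class Hamiltonian constraint implies general covariance in two broad settings. The implication is exact when the gravitational momentum is undifferentiated and $\beta\ne0$. With arbitrary derivatives it holds to all orders around Einstein–Yang–Mills–scalar theory, and there the converse holds as well. The self-consistent couplings of minimally modified gravity near GR are the covariant effective interactions, written on the phase space of GR.

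Theorem 2 concerns formal series, and we make no claim about their convergence. We have not treated fermions. Theories that remove the extra mode through second-class constraints [14] lie outside both theorems. Within the perturbative setting studied here, preferred-frame effects in a Lorentz-invariant matter vacuum require giving up the first-class property.

## A Covariant Operators from Hypersurface Deformations

Equation (3.4) says that $r[N]$ is a closed one-form on the space of spacelike hypersurfaces in a solution. We represent it by a closed four-form, and then remove the dependence of that form on the hypersurface. All statements are identities between Taylor coefficients, so no global solution is needed.

### A.1 Natural forms

Let $\mathcal J$ be the space of Taylor expansions of spacelike hypersurfaces through the events of a solution. Besides the event, its coordinates are the unit normal $n$ and the symmetrized tangential derivatives $K_{(k)}$, $k\ge0$, of the extrinsic curvature.

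Call a differential form on $\mathcal J$ *natural* if it is a gauge-invariant, covariant polynomial in:

- $dx^\mu$, $n$ and the $K_{(k)}$;
- the covariant differentials of $n$ and the $K_{(k)}$;
- the spacetime tensors from which covariant operators are built.

Forms that agree on shell are identified. The exterior derivative preserves this class. By the Gauss–Codazzi relations and the evolution equations, natural functions are exactly the canonical polynomials modulo the constraints.

A tangent vector to $\mathcal J$ splits into a displacement along the hypersurface and a normal deformation, which is specified by a test function $N$. A form has *type* $(p,q)$ if it takes $p$ arguments of the first kind and $q$ of the second. It is then a $p$-form on the slice, linear and antisymmetric in $q$ test functions. The operator $d$ never lowers $q$. The part of $d$ that preserves $q$ is the exterior derivative on the slice.

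We use Wald's lemma [15]. A $p$-form with $p<3$ that is local and linear in a test function, and closed for every test function, is the exterior derivative of a form of the same kind. For $p=0$ it vanishes. A three-form of this kind is exact if its integral always vanishes. The primitive is constructed covariantly and linearly from the coefficients, so the lemma also holds modulo the constraints. For $q>1$, we apply it to one test function and antisymmetrize.

The form $r\,\mathrm{vol}_4$ has type $(3,1)$, and its derivative has $q\ge2$. The commutator of two normal deformations is tangential. The integral of the $(3,2)$ part of $d(r\,\mathrm{vol}_4)$ is therefore, up to sign, the difference between the two sides of (3.4). By Wald's lemma, we can cancel this part by adding a form of type $(2,2)$.

The lowest remaining part of the derivative has type $(2,3)$ and is closed on the slice, so it can be cancelled in turn. The same holds for type $(1,4)$, and the final part, of type $(0,5)$, vanishes. We obtain a natural form

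$$\Omega=r\,\mathrm{vol}_4+(\text{terms with }q\ge2),\qquad d\Omega=0.\tag{A.1}$$

### A.2 Closed one-forms on spacetime

We need the following fact. *If a covariant polynomial one-form $\gamma$ satisfies $d\gamma\approx0$, then $\gamma\approx df$ for a covariant operator $f$. If $df\approx0$, then $f$ is constant on shell.*

Use the free Taylor coefficients of Section 3.2. The list (3.2) singles out only the direction $x^3$. The free coefficients therefore consist of arbitrary $\partial_1$ and $\partial_2$ derivatives of a set of independent fields. This already proves the second statement.

The undifferentiated variables range over a convex set. The algebraic Poincaré lemma [16] states that a closed local form below the top degree, with no explicit coordinate dependence, is then exact up to a constant form. Apply it in the $(x^1,x^2)$ plane. It gives $\gamma_a\approx\partial_af+c_a$ for $a=1,2$, with $f$ polynomial in the derivatives and momenta. The other two components of $\gamma-df$ are annihilated by $\partial_1$, so they are also constant. Thus $\gamma\approx df+c$ for a constant one-form $c$.

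Let $\delta$ be an infinitesimal diffeomorphism along $\zeta$, combined with a gauge transformation. Covariance and closure give $\delta\gamma\approx d(\zeta\cdot\gamma)$, so

$$d(\delta f-\zeta\cdot\gamma)\approx0 .$$

The expression in parentheses is local and linear in the arbitrary parameters. Inspecting their highest derivatives shows that it vanishes. A constant $\zeta$ then gives $c=0$, and a general $\zeta$ shows that $f$ is a gauge-invariant scalar.

In normal coordinates and radial gauge, $f$ is a polynomial in covariant tensors that is Lorentz invariant on shell. Finite-dimensional Lorentz representations are completely reducible, so $f$ equals a covariant operator on shell.

### A.3 Proof of Lemma 3(i)

Let $Z$ be the vector field that rescales all the $K_{(k)}$. Its Lie derivative $di_Z+i_Zd$ counts the polynomial degree in these variables and their differentials. Every part of $\Omega$ with positive degree is therefore exact. Modulo exact natural forms, $\Omega$ depends on the hypersurface only through $n$ and $\nabla n$.

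Say that such a form has *degree* $[a,b]$ if it has $a$ factors of $dx^\mu$ and $b\le3$ factors of $\nabla n$. Then $d=d_0+d_1+d_2$, where

- $d_0$ is the exterior derivative on the hyperboloid $n^2=-1$, of degree $[0,1]$;
- $d_1$ differentiates the spacetime tensors, and has degree $[1,0]$;
- $d_2$ replaces $\nabla n$ by curvature, and has degree $[2,-1]$.

After complexification, polynomial forms on the hyperboloid are the polynomial forms on $S^3$. These are finite sums of eigenforms of the Laplacian. The Hodge decomposition shows that a $d_0$-closed polynomial form is

- independent of $n$ if $b=0$;
- exact if $b=1$ or $b=2$;
- exact plus a unique multiple of the volume form $\varpi$ if $b=3$.

The Green operator commutes with the Lorentz group, so these statements also hold for natural forms.

After subtracting an exact form, we thus have $\Omega_{[1,3]}=\gamma\wedge\varpi$ for a covariant one-form $\gamma$. The $[2,3]$ part of $d\Omega=0$ says that $d\gamma\wedge\varpi$ is $d_0$-exact, so $d\gamma\approx0$. By Section A.2, $\gamma\approx df$. Subtracting $d(f\varpi)$ removes $\Omega_{[1,3]}$.

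The part $\Omega_{[2,2]}$ is now $d_0$-closed, so it can be removed by subtracting an exact form. The same then holds for $\Omega_{[3,1]}$. What remains has degree $[4,0]$ and is independent of $n$. Therefore

$$\Omega=\mathcal O\,\mathrm{vol}_4+d\eta\tag{A.2}$$

for a covariant operator $\mathcal O$ and a natural three-form $\eta$.

Contract (A.2) with a normal deformation $N$ and integrate over the slice. By (A.1), the result is

$$r[N]\approx\mathcal O[N]+\{\mathcal W,\mathcal C_0[N]\},\qquad\mathcal W=\int\eta .\qquad∎$$

### A.4 Proof of Lemma 3(ii)

Let $\eta_0$ be a natural three-form whose integral is $\mathcal W$. The form $\mathcal O\,\mathrm{vol}_4-d\eta_0$ is closed, and its $(3,1)$ part integrates to zero. Applying Wald's lemma successively in $q$ shows that it is exact. Setting all $K_{(k)}$ to zero then gives $\mathcal O\,\mathrm{vol}_4=d\eta$, where $\eta$ depends on the hypersurface only through $n$ and $\nabla n$.

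Modulo exact forms, $\eta_{[0,3]}=f\varpi$. The $[1,3]$ part of $d\eta$ vanishes, so $df\approx0$ and $f$ is a constant. Chern's formula [17] provides a natural three-form

$$\Pi=\varpi+\Pi_{[2,1]},\qquad d\Pi\propto R_{\rm GB}\,\mathrm{vol}_4.\tag{A.3}$$

The form $\eta-f\Pi$ has no $[0,3]$ part, and its derivative has degree $[4,0]$. As in Section A.3, its $[1,2]$ and $[2,1]$ parts can be removed by subtracting exact forms. The remainder is a three-form independent of $n$, which is dual to a covariant current $J^\mu$. Hence $\mathcal O\approx\nabla_\mu J^\mu+c\,R_{\rm GB}$. ∎

## References

1. S. A. Hojman, K. Kuchař and C. Teitelboim, *Geometrodynamics regained*, Ann. Phys. 96 (1976) 88.
2. C. Lin and S. Mukohyama, *A class of minimally modified gravity theories*, arXiv:1708.03757.
3. R. Carballo-Rubio, F. Di Filippo and S. Liberati, *Minimally modified theories of gravity: a playground for testing the uniqueness of general relativity*, arXiv:1802.02537.
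4. C. Lin, *The self-consistent matter coupling of a class of minimally modified gravity theories*, arXiv:1811.02467.
5. C. Lin and Z. Lalak, *Novel matter coupling in Einstein gravity*, arXiv:1911.12026.
6. S. Farkas and E. J. Martinec, *Gravity from the extension of spatial diffeomorphisms*, arXiv:1002.4449.
7. H. Gomes and V. Shyam, *Extending the rigidity of general relativity*, arXiv:1608.08236.
8. R. Cuttell and M. Sakellariadou, *The general scalar-tensor Hamiltonian with deformed covariance*, arXiv:1812.07530.
9. M. Bojowald and E. I. Duque, *Emergent modified gravity: covariance regained*, arXiv:2310.06798.
10. D. Glavan, S. Mukohyama and T. Zlosnik, *Removing spurious degrees of freedom from EFT of gravity*, arXiv:2409.15989.
11. G. Barnich, F. Brandt and M. Henneaux, *Local BRST cohomology in Einstein–Yang–Mills theory*, arXiv:hep-th/9505173.
12. G. Barnich and M. Henneaux, *Isomorphisms between the Batalin–Vilkovisky antibracket and the Poisson bracket*, J. Math. Phys. 37 (1996) 5273.
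13. M. Ruhdorfer, J. Serra and A. Weiler, *Effective field theory of gravity to all orders*, arXiv:1908.08050.
14. S. Mukohyama and K. Noui, *Minimally modified gravity: a Hamiltonian construction*, arXiv:1905.02000.
15. R. M. Wald, *On identically closed forms locally constructed from a field*, J. Math. Phys. 31 (1990) 2378.
16. G. Barnich, F. Brandt and M. Henneaux, *Local BRST cohomology in gauge theories*, Phys. Rep. 338 (2000) 439.
17. S.-S. Chern, *A simple intrinsic proof of the Gauss–Bonnet formula for closed Riemannian manifolds*, Ann. Math. 45 (1944) 747.
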